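\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}[lemma]{Observation}
\newtheorem{claim}{Claim}[section]
\newtheorem{proposition}{Proposition}[section]

\newcommand{\OCT}{\textnormal{\textsc{OCT}}}
\newcommand{\VC}{\textnormal{\textsc{Vertex Cover}}}
\newcommand{\SAT}{\textnormal{\textsc{SAT}}}
\newcommand{\kdel}{\textnormal{$k$-\textsc{Colorable Deletion}}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\row}{\mathrm{row}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\id}{\mathrm{id}}

\title{No Complexity Dichotomy for Odd Cycle Transversal,\\ Even within $P_6$-free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

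\begin{abstract}
A graph is \emph{$\F$-free} if no member of the set $\F$ is an induced subgraph of it. \textsc{Odd Cycle Transversal} (\OCT) asks for a smallest set of vertices whose removal leaves a bipartite graph. Agrawal, Lima, Lokshtanov, Rz\k{a}\.zewski, Saurabh and Sharma [2024] solved \OCT\ in polynomial time on $P_5$-free graphs, and asked for a classification of its complexity on $\F$-free graphs for all finite sets $\F$. We prove that no effective classification exists, and that the expected dichotomy is false, unless $\PP=\NP$. We construct one finite set $\F_0$, containing $P_6$, for which the following holds if $\PP\ne\NP$. It is undecidable, given a graph $H$, whether \OCT\ is polynomial-time solvable on $(\F_0\cup\{H\})$-free graphs. Moreover, for some $H$ the problem on this class is neither polynomial-time solvable nor $\NP$-hard. The same classes work for deletion to $k$-colorable graphs, for every $k\ge2$. The path $P_6$ cannot be replaced by $P_5$.
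\end{abstract}

\section{Introduction}

Removing as few vertices as possible so that a graph acquires a given hereditary property is $\NP$-hard for every nontrivial property~\cite{LY}. Much work therefore restricts the input and tries to say exactly which restrictions help. The standard setting is that of $\F$-free graphs, where $\F$ is a finite set of forbidden induced subgraphs. The goal is a \emph{dichotomy}: a criterion that tells from $\F$ whether the problem is polynomial-time solvable or $\NP$-hard.

We study \kdel, in which the remaining graph must be $k$-colorable. This is \VC\ for $k=1$ and \textsc{Odd Cycle Transversal} (\OCT) for $k=2$. For \VC\ the criterion is known, up to the gap between polynomial and quasi-polynomial time. If some member of $\F$ has only paths and subdivided claws as components, then there is a quasi-polynomial-time algorithm~\cite{GLMPPR}. Otherwise the problem is $\NP$-hard~\cite{Alekseev}.

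For \OCT, the case of one forbidden graph $H$ is now understood to the same extent. The problem is $\NP$-hard if $H$ is not a linear forest~\cite{CHJMP}, and also if $H$ contains an induced $P_6$ or $P_5+P_2$~\cite{DFJPPR}. Agrawal et al.~\cite{ALLRSS} gave a polynomial-time algorithm for $H=P_5$. This was extended to every $k$~\cite{LRSSZ} and to $H=P_5+rP_1$~\cite{HSSW}. Recently, Galby, de Lima, Munaro and Nikabadi~\cite{GLMN} gave a quasi-polynomial-time algorithm for $H=rP_4$, which covers all remaining cases.

The last and most general question of Agrawal et al.~\cite[Section~5]{ALLRSS} asks for the classification of \OCT\ for every finite set $\F$. There were good reasons to expect one. Besides the results above, \OCT\ has a dichotomy when finitely many \emph{subgraphs} are forbidden~\cite{JMOPPSL}, and a simple criterion tells whether $\F$-free graphs have bounded treewidth~\cite{LR}. We answer the question in the negative. The classification already fails when a single graph $H$ is forbidden inside one fixed class of $P_6$-free graphs.

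\begin{theorem}\label{thm:main}
There is a finite set of graphs $\F_0$, with $P_6\in\F_0$, such that the following holds for every $k\ge2$, and in particular for \OCT. Let $\G(H)$ be the class of $(\F_0\cup\{H\})$-free graphs.
\begin{enumerate}
\item From a Turing machine $M$ one can compute a graph $H$ such that \kdel\ on $\G(H)$ is $\NP$-hard if $M$ halts on the empty input, and polynomial-time solvable otherwise.
\item If $\PP\ne\NP$, then for some $H$, \kdel\ on $\G(H)$ is neither polynomial-time solvable nor $\NP$-hard, even under Turing reductions.
\item If $\NP\not\subseteq\bigcap_{\varepsilon>0}\mathsf{DTIME}(2^{n^\varepsilon})$, then for some $H$, \kdel\ on $\G(H)$ is solvable in quasi-polynomial time but not in polynomial time.
\end{enumerate}
\end{theorem}

By~\cite{ALLRSS,LRSSZ}, the problem is polynomial-time solvable on every class of $P_5$-free graphs. So the first statement is best possible with respect to the forbidden path. It is also best possible with respect to $k$, by the criterion for \VC, unless all of $\NP$ has quasi-polynomial-time algorithms. The third statement concerns a common heuristic, which takes a quasi-polynomial-time algorithm as a sign that a polynomial-time one exists. For \OCT\ with finitely many forbidden graphs, this heuristic can fail.

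The closest earlier results that we know concern \emph{recognition} problems. Feder and Vardi~\cite{FV} and Kun and Ne\v{s}et\v{r}il~\cite{KN07,KN25} showed that there is no dichotomy for deciding whether a structure can be colored or ordered so as to avoid finitely many patterns. There the patterns define the problem and the input is arbitrary. Here the problem is fixed and the patterns only restrict the input, so we need an algorithm for \emph{every} unlabeled graph that avoids them. Braunfeld~\cite{Braunfeld} encoded tilings by finitely many forbidden induced subgraphs to show that the joint embedding property is undecidable.

Theorem~\ref{thm:main} follows from a lemma that lets us prescribe the complexity of the problem. Fix a standard enumeration $M_1,M_2,\dots$ of Turing machines with a distinguished \emph{beep} state. Let $g_e(s)\le s$ be the number of beeps in the first $s$ steps of $M_e$ on the empty input. It can be computed in time polynomial in $e+s$. We write $\tau(\Gamma)$ for the size of a smallest vertex cover of $\Gamma$.

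\begin{lemma}\label{lem:main}
There are a finite set $\F_0$ containing $P_6$ and a computable sequence of graphs $H_1,H_2,\dots$ such that the following holds for all fixed $e\ge1$ and $k\ge2$.
\begin{enumerate}
\item On $n$-vertex graphs in $\G(H_e)$, \kdel\ can be solved in time $2^{O(g_e(n))}n^{O(1)}$. It can also be solved in polynomial time with \SAT\ queries of length $(g_e(n)+\log n)^{O(1)}$.
\item Given $s$ in unary and a subcubic graph $\Gamma$ with at most $g_e(s)$ edges, one can compute in polynomial time a graph $G\in\G(H_e)$ and an integer $p$ such that the optimum of \kdel\ on $G$ is $\tau(\Gamma)+p$.
\end{enumerate}
\end{lemma}

The proof has two parts.

\smallskip
\noindent{\bf Storing a computation in every edge.}
We replace each edge of $\Gamma$ by a long path, called a wire, that spells out a computation of a fixed machine. Each wire is assigned its own beep of this computation, which limits the number of wires. The data are stored in a chain graph between two vertex sets $A$ and $B$. An optimal solution gives $A$ and $B$ different colors, so the chain graph does not affect the optimum. It is also dense enough to destroy every induced $P_6$. This construction is in Section~\ref{sec:encode}.

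\smallskip
\noindent{\bf Recovering the computation.}
We let $\F_0$ consist of all small graphs that do not occur in the construction. The main work is to understand an arbitrary $\F_0$-free graph. We split its edges according to whether they lie in an induced $2K_2$. Those that do not can be eliminated by polynomial branching. Those that do form a subcubic graph. We show that either this graph has small components, or its 2-core consists of complete wires that all carry the same valid computation. This is done in Section~\ref{sec:decode}.

\smallskip
In Section~\ref{sec:final} we combine the two parts. Several ingredients are classical. We check computations locally, as in the Cook--Levin theorem. We guess a maximal independent set for each color, as in the algorithm of~\cite{CHJMP} for $sP_2$-free graphs. Finally, we use Impagliazzo's padding proof of Ladner's theorem~\cite{Ladner,DF}.

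\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$, and $P_t$ is the path on $t$ vertices. A graph is \emph{subcubic} if its maximum degree is at most three. An \emph{embedding} of $G$ in $G'$ is an isomorphism from $G$ to an induced subgraph of $G'$. Two edges \emph{touch} if they share an end or some edge joins an end of one to an end of the other. Otherwise they are \emph{anticomplete}. The \emph{2-core} of a graph is what remains after repeatedly deleting vertices of degree at most one. The \emph{join} of two graphs is their disjoint union together with all edges between them. Paths are not assumed to be induced unless we say so.

\medskip
\noindent\fbox{\begin{minipage}{0.96\textwidth}
\kdel\\
{\bf Input:} A graph $G$.\\
{\bf Output:} The least size of a set $X\subseteq V(G)$ such that $G-X$ is $k$-colorable.
\end{minipage}}
\medskip

\begin{proposition}[\cite{BY,TIAS}]\label{prop:mis}
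For fixed $r$, a graph with no induced matching of size $r$ has polynomially many maximal independent sets, and they can be listed in polynomial time.
\end{proposition}

\begin{proposition}[\cite{GJS,Poljak}]\label{prop:vc}
\VC\ is $\NP$-hard on subcubic graphs. Subdividing an edge of a graph twice increases $\tau$ by exactly one.
\end{proposition}

\section{Encoding computations in $P_6$-free graphs}\label{sec:encode}

We pass from computations to labeled digraphs, and then to graphs.

\paragraph{Tableaux.}
Fix a deterministic one-tape Turing machine $U$ with three distinct special states $q_0$, $q_{\rm beep}$ and $q_{\rm halt}$. It starts in $q_0$ on a blank square followed by the input $0^e1^s$, where $e,s\ge1$, and it never moves to the left of this square. We require the following.
\begin{itemize}
\item[(U1)] $U$ enters $q_{\rm beep}$ exactly $g_e(s)$ times, always on the starting square. After a number of steps polynomial in $e+s$, it halts on that square in $q_{\rm halt}$.
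\item[(U2)] Let $\beta_j$ be the word $\langle\,\bullet^{\,j+5}\,\rangle$, which has $j+7$ letters. The final tape contains $\beta_j$ for every $j\in[s]\setminus\{e\}$. The tape never contains $\beta_e$.
\end{itemize}
Such a machine computes $g_e(s)$, beeps that many times, and then writes the required words from left to right, using the letters $\langle$, $\bullet$ and $\rangle$ for nothing else.

We write a configuration as a word between end markers $\vdash$ and $\dashv$, where the letter under the head also carries the state. A \emph{tableau for $(e,s)$} is an array $T$, with $h$ rows and $w$ columns, that lists the configurations of the whole run on $0^e1^s$. Its first row is ${\vdash}\,(q_0,\sqcup)\,0^e1^s\sqcup\dots\sqcup\,{\dashv}$, with at least one trailing blank $\sqcup$. The halting configuration may be repeated. Thus we can construct, in time polynomial in $e+s$, a tableau with $h$ and $w$ both odd. Row $i$ is a \emph{beep row} if $T(i,2)$ carries $q_{\rm beep}$. There are $g_e(s)$ beep rows, and the last row is not one of them.

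An array whose first column consists of $\vdash$ and whose last column consists of $\dashv$ is a tableau if and only if it satisfies the usual local conditions:
\begin{itemize}
\item[(T1)] every two consecutive letters of row $1$ are consecutive in some first row as above;
\item[(T2)] for $i<h$ and $1<j<w$, the letter $T(i+1,j)$ is obtained from $T(i,j-1)$, $T(i,j)$ and $T(i,j+1)$ by the transition rule of $U$;
\item[(T3)] $T(h,2)$ carries $q_{\rm halt}$.
\end{itemize}
Note that a head that runs into an end marker disappears for good, which (T3) excludes.

\paragraph{Networks.}
Let $d$ be a constant, determined below. A \emph{network} is a directed multigraph in which every arc $u$ carries $d$ integers $u_1,\dots,u_d$, its \emph{entries}. We call its vertices \emph{nodes}. The \emph{pattern} of a tuple of arcs records which of the arcs are equal, which of their heads and tails coincide, and the relative order of all their entries.

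A \emph{canonical network for $(e,s)$} is built from the following data:
\begin{itemize}
\item a tableau $T$ for $(e,s)$, with $h$ rows and $w$ columns;
\item a nonempty directed multigraph $\Gamma$, possibly with loops, with all total degrees in $\{1,2,3\}$;
\item an injection $\iota$ from the edges of $\Gamma$ to the beep rows of $T$.
\end{itemize}
Replace each edge $f$ of $\Gamma$ by a directed path with $hw$ arcs and new inner nodes, called a \emph{wire}. Its arcs correspond to the positions $(i,j)$ of $T$ in lexicographic order. The first three entries of the arc $u$ for position $(i,j)$ are
\[
\row(u)=i,\qquad \id(u)=\iota(f),\qquad \col(u)=h+j.
\]
The other entries are \emph{bits}, with $0$ and $1$ represented by $h+w+1$ and $h+w+2$. The first two bits are $0$ and $1$. The remaining bits encode the \emph{letter} $T(i,j)$ of $u$ and two flags, which say whether $u$ is \emph{first} and whether it is \emph{last} on its wire. This determines $d$. The letter and flags of an arc can be read from the relative order of its entries. Note that a canonical network for $(e,s)$ has at most $g_e(s)$ wires.

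\paragraph{Models.}
For a network $D$ we define a graph $G(D)$ whose vertices have \emph{types} $A$, $B$ and $C$. Each node is a vertex of type $A$. Each arc $u$ becomes a path from its tail to its head, called an \emph{arc path}. It has $8d+8$ inner vertices, whose types spell the word
\begin{equation}\label{eq:word}
C\,B\,C\,AA\,C\,B\,(C\,AAA\,C\,BBB)^d\,C .
\end{equation}
This word is not a palindrome. The edges of the arc paths are the \emph{skeleton edges}.

For $i\in[d]$, the middle vertices of the $i$-th block $AAA$ and of the $i$-th block $BBB$ get the \emph{value} $u_i$. All other vertices of type $A$, including the nodes, get the value $-\infty$. All other vertices of type $B$ get the value $+\infty$. We make a vertex $a$ of type $A$ adjacent to a vertex $b$ of type $B$ exactly when the value of $a$ is at most that of $b$. This completes $G(D)$. It depends on the entries only through their relative order, and this order can be read from its edges.

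A \emph{model for $(e,s)$} is obtained from $G(D)$, where $D$ is a canonical network for $(e,s)$, in two steps. First add any number of \emph{extra} vertices of type $A$ and value $-\infty$, and of type $B$ and value $+\infty$, with adjacencies given by the same rule. Then take the join with a complete multipartite graph, possibly empty, whose vertices get type $Z$. The edges of a model that are not skeleton edges are \emph{dense}.

\begin{observation}\label{obs:model}
Every model has the following properties.
\begin{enumerate}
\item The skeleton is subcubic, and every skeleton edge has an end of infinite value.
\item The skeleton edges are exactly the edges with both end types in $\{A,C\}$ or both in $\{B,C\}$.
\item Every dense edge touches every edge.
\item There is no induced $P_6$.
\end{enumerate}
\end{observation}
\begin{proof}
The first two statements follow from~\eqref{eq:word}. For the third, an edge with an end of type $Z$ touches every edge, because the non-neighbors of that end form an independent set. Now let $ab$ be an edge with ends of types $A$ and $B$. Every vertex of infinite value is adjacent to $a$ or $b$, so $ab$ touches every skeleton edge. If $ab$ were anticomplete to another such edge $a'b'$, the values would satisfy $a\le b<a'\le b'<a$.

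Suppose that $v_1\dots v_6$ is an induced path. Since $P_6$ is not a join, no $v_i$ has type $Z$. The two skeleton neighbors of a vertex of type $C$ are adjacent, so $v_2,\dots,v_5$ have types $A$ or $B$. By the third statement, $v_2v_3$ and $v_4v_5$ are skeleton edges. So $v_2,v_3$ have the same type, and so do $v_4,v_5$. These two types differ, because a connected set of vertices of type $A$, or of type $B$, has size at most three. One of $v_2,v_3$ has infinite value and is therefore adjacent to $v_5$, a contradiction.
\end{proof}

Next we show that a long skeleton path fixes all types. Let $\rho=8d+9$ and $\ell=8\rho$. Along a skeleton path, every $\rho$-th vertex is a node. So a skeleton path with $\ell$ vertices contains seven whole arc paths.

\begin{lemma}\label{lem:rigid}
Let $X$ be a set of vertices of a model $M$ that contains a skeleton path $P$ with $\ell$ vertices.
\begin{enumerate}
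\item An edge of $M$ is a skeleton edge if and only if it is anticomplete to some edge of $P$.
\item Every embedding of $M[X]$ in a model preserves skeleton edges, dense edges and types.
\end{enumerate}
\end{lemma}
\begin{proof}
A dense edge is anticomplete to no edge. Let $xy$ be a skeleton edge with both end types in $\{A,C\}$. By Observation~\ref{obs:model}, at most six vertices of these types are equal or adjacent to $x$ or $y$. The path $P$ has seven disjoint edges with end types in $\{A,C\}$, and one of them avoids those six vertices. The case $\{B,C\}$ is the same. This proves the first statement.

Let $\varphi$ be an embedding of $M[X]$ in a model. The image of a skeleton edge is anticomplete to some edge, so it is a skeleton edge. In particular, $\varphi(P)$ is a skeleton path, and the same argument applies to $\varphi^{-1}$. So $\varphi$ preserves both kinds of edges.

It remains to see that $P$ and the two kinds of edges determine the types. A vertex has type $C$ exactly when no dense edge joins it to $P$. On the other vertices of $P$, the dense edges form a connected bipartite graph whose sides are the types $A$ and $B$. The sides can be told apart, since $CAAC$ occurs along $P$ and $CBBC$ does not. Finally, consider a vertex outside $P$ that is not of type $C$. It has type $A$ if all its dense edges to $P$ end in type $B$, type $B$ if they all end in type $A$, and type $Z$ otherwise.
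\end{proof}

\paragraph{The forbidden graphs.}
Let $N=3\ell+18\cdot2^\rho$. We define $\F_0$ as the set of all graphs with at most $N$ vertices that embed in no model. Every model is $\F_0$-free, and $P_6\in\F_0$.

For $e\ge1$, let $D_e$ be the following directed path with $e+7$ arcs. Its $j$-th arc has $\id=1$, $\row=2$ and $\col=2+j$. Its bits are represented by $e+10$ and $e+11$. The letters of the arcs spell $\beta_e$, and no arc is flagged as first or last. We set $H_e=G(D_e)$. This graph is computable from $e$.

\begin{lemma}\label{lem:He}
Let $e\ge1$.
\begin{enumerate}
\item If $D$ is a canonical network for $(e',s)$, where $e'\ne e$ and $s\ge e$, then $H_e$ embeds in $G(D)$.
\item Every model for $(e,s)$ is $H_e$-free.
\end{enumerate}
\end{lemma}
\begin{proof}
For the first statement, the last row of the tableau contains $\beta_e$, by (U1) and (U2). It is not a beep row, so $\id<\row$ on the corresponding arcs of any wire. These arcs therefore have the same pattern as $D_e$.

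For the second, suppose that $H_e$ embeds in a model for $(e,s)$. By the first statement, $H_e$ is also an induced subgraph of some model with its own types, and its skeleton is a path with more than $\ell$ vertices. By Lemma~\ref{lem:rigid}, this path is mapped to a skeleton path with the same sequence of types. The inner nodes are the vertices of type $A$ between two vertices of type $C$, and nodes occur at intervals of $\rho$. So arc paths are mapped to arc paths. Their directions are preserved, as \eqref{eq:word} is not a palindrome. The order of the entries is then preserved too, and hence so are the letters and flags. Thus consecutive arcs of one wire spell $\beta_e$. Since $\beta_e$ contains no end marker, it occurs in a row of the tableau. This contradicts (U2).
\end{proof}

\section{Recovering the computation from an $\F_0$-free graph}\label{sec:decode}

For a graph $G$, let $S(G)$ be the spanning subgraph formed by the edges that are anticomplete to some edge of $G$. In this section we prove the following structural lemma.

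\begin{lemma}\label{lem:structure}
Let $G$ be $\F_0$-free. Then $S(G)$ is subcubic. Suppose moreover that $S(G)$ has a path with $\ell$ vertices and a nonempty 2-core $S^*$. Then there are a canonical network $D$ and an isomorphism from $G[V(S^*)]$ to $G(D)$ that maps $S^*$ to the skeleton.
\end{lemma}

We start with its analogue for networks. Forbidden patterns cannot force an arc to exist. The degree condition below does that, and it is the reason for passing to the 2-core.

\begin{lemma}\label{lem:local}
Let $D$ be a nonempty network in which every node has total degree two or three. Suppose that the pattern of every tuple of at most six arcs of $D$ occurs in some canonical network. Then $D$ is canonical, up to an order-preserving change of its entries.
\end{lemma}
\begin{proof}
Each of the statements (a)--(e) below holds in every canonical network. A violation of any of them would be visible in the pattern of at most three arcs. Hence they all hold in $D$. We call the entries $\row$ and $\id$ \emph{vertical}.

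\begin{itemize}
\item[(a)] All vertical entries are smaller than all entries $\col$, and these are smaller than all bits. The bits take only two values in the whole network. The bits of each arc are a valid encoding of a letter and two flags. No arc is a loop.

\item[(b)] If $u$ is not last, then at most one other arc meets the head of $u$. Such an arc starts there and is not first. Symmetrically, if $v$ is not first, then at most one other arc meets the tail of $v$. Such an arc ends there and is not last.

\item[(c)] Let $u$ be not last, and let $v$ start at the head of $u$. Then $\id(u)=\id(v)$. If the letter of $u$ is not $\dashv$, then $\row(u)=\row(v)$ and $\col(u)<\col(v)$, and no entry $\col$ lies strictly between $\col(u)$ and $\col(v)$. If the letter of $u$ is $\dashv$, then the letter of $v$ is $\vdash$ and $\row(u)<\row(v)$, and no vertical entry lies strictly between $\row(u)$ and $\row(v)$.

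\item[(d)] An arc with letter $\vdash$ has the least $\col$, and an arc with letter $\dashv$ has the greatest. A first arc has letter $\vdash$, and its $\row$ is the least vertical entry. A last arc has letter $\dashv$, and its $\row$ is the greatest vertical entry.

\item[(e)] Arcs with the same $\row$ and the same $\col$ have the same letter. Distinct first arcs have distinct $\id$.
\end{itemize}

By (b) and the degree condition, every arc that is not last has a unique successor, and every arc that is not first has a unique predecessor. By (c), the pair $(\row,\col)$ increases lexicographically from an arc to its successor. So the arcs are partitioned into \emph{wires}, each running from a first arc to a last arc through nodes of degree two. Regarded as single edges, the wires form a directed multigraph $\Gamma$.

Number the distinct vertical entries $1,\dots,h$ and the distinct entries $\col$ by $1,\dots,w$, in increasing order. Every arc now has a position in $[h]\times[w]$.

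\begin{claim}
Every wire visits all positions of $[h]\times[w]$, in lexicographic order.
\end{claim}
\begin{proof}
By (d), a wire starts at $(1,1)$ and ends at $(h,w)$. Consider its arc at position $(i,j)$. If the letter is not $\dashv$, then the arc is not last, and by (c) its successor is at $(i,j+1)$. If the letter is $\dashv$, then $j=w$. In this case the arc is last, or by (c) and (d) its successor is at $(i+1,1)$.
\end{proof}

By (e), all wires spell the same array $T$. The proof of the claim also shows that the first column of $T$ consists of $\vdash$ and the last column consists of $\dashv$.

\begin{claim}
The array $T$ is a tableau, and the $\id$ of every wire is a beep row of $T$.
\end{claim}
\begin{proof}
Fix a wire. For each condition we list at most six of its arcs whose pattern would exhibit a violation, and so could not occur in a canonical network.

For (T1), take the arcs at $(1,j)$ and $(1,j+1)$, together with the first arc, which shows that they lie in the first row.

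For (T2), take the arcs at $(i,j-1)$, $(i,j)$, $(i,j+1)$ and $(i+1,j)$. Add the consecutive arcs at $(i,w)$ and $(i+1,1)$, which show that the two rows are consecutive.

For (T3), take the arcs at $(h,1)$ and $(h,2)$, together with the last arc.

Finally, the $\id$ of the wire is a vertical entry, and hence is some $i\in[h]$. The arcs at $(i,1)$ and $(i,2)$ are consecutive, the former has letter $\vdash$, and both have $\row=\id$. In a canonical network this forces the letter of the latter to carry $q_{\rm beep}$.
\end{proof}

By (e), distinct wires have distinct $\id$. Hence $D$ is, up to the order of entries, the canonical network given by $T$, $\Gamma$ and this injection.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:structure}]
Let $S=S(G)$. For each edge of $S$, fix an edge anticomplete to it, called its \emph{witness}. Since $G$ is $\F_0$-free, every induced subgraph with at most $N$ vertices embeds in a model. If the subgraph contains an edge of $S$ and its witness, then this edge is mapped to a skeleton edge, by Observation~\ref{obs:model}. Four edges of $S$ at one vertex, with their witnesses, span at most 13 vertices. As skeletons are subcubic, so is $S$.

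Fix a path $P$ of $S$ with $\ell$ vertices. Let $P^+$ consist of the vertices of $P$ and of the witnesses of its edges, so that $|P^+|\le3\ell$. A \emph{chart} for a set $X\subseteq V(G)$ is an embedding of $G[X\cup P^+]$ in a model. Every set of at most $18\cdot2^\rho$ vertices has a chart. Different charts may use different models.

\begin{claim}\label{clm:charts}
Two charts give the same type to each vertex in their common domain. A chart maps an edge to a skeleton edge if and only if the edge belongs to $S$.
\end{claim}
\begin{proof}
Every chart maps $P$ to a skeleton path. Apply Lemma~\ref{lem:rigid} to the image of the common domain of two charts. It shows that they agree on types and on which edges are skeleton edges.

An edge of $S$ is mapped to a skeleton edge by a chart that also covers its witness, and hence by every chart that covers it. Conversely, an edge that is mapped to a skeleton edge is anticomplete to an edge of $P$, by Lemma~\ref{lem:rigid}. So it belongs to $S$.
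\end{proof}

Thus every vertex of $G$ has a well-defined type. Call a vertex of $S^*$ a \emph{junction} if it has type $A$ and has no neighbor of type $A$ in $S^*$. Junctions are pairwise nonadjacent in $S^*$. For $v\in V(S^*)$, let $K_v$ be the set of vertices at distance at most $\rho$ from $v$ in $S^*$. Then $|K_v|\le3\cdot2^\rho$.

\begin{claim}\label{clm:arcs}
Let $Q$ be a component of the graph obtained from $S^*$ by deleting the junctions, and let $v\in V(Q)$. Every chart that covers $K_v$ maps $Q$ onto the interior of an arc path, and maps the neighbors of $Q$ in $S^*$ onto the two ends of that path.
\end{claim}
\begin{proof}
Let $x$ be a vertex at distance less than $\rho$ from $v$ in $S^*$. It has at least two neighbors in $S^*$, and they all lie in $K_v$. So the image of $x$ has skeleton degree at least two, and is either a node or an inner vertex of an arc path.

If the image is a node, then all neighbors of $x$ in $S^*$ have type $C$, so $x$ is a junction. If the image is an inner vertex, then it has exactly two skeleton neighbors. Hence $x$ has exactly two neighbors in $S^*$, and they are mapped onto these. In this case $x$ is not a junction, because in~\eqref{eq:word} every $A$ is next to another $A$.

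It follows that $v$ is mapped to an inner vertex of an arc path. Follow this path from the image of $v$ in both directions. By the previous paragraph, each vertex that we meet is the image of a vertex of $Q$, until we reach an end of the path. This takes fewer than $\rho$ steps, and each end is the image of a junction. The vertices of $Q$ met on the way have no further neighbors in $S^*$, so they make up all of $Q$.
\end{proof}

We can now define a network $D$. Its nodes are the junctions, and its arcs are the components $Q$, each directed so that its types spell~\eqref{eq:word}. Every node has total degree two or three. For an arc $u$, let $a_i^u$ and $b_i^u$ be the middle vertices of its $i$-th blocks $AAA$ and $BBB$. Define
\[
(u,i)\preceq(u',j)\quad\Longleftrightarrow\quad a_i^u\,b_j^{u'}\in E(G).
\]

Consider at most six arcs. Choose a vertex $v$ in each, and take one chart for the union of the sets $K_v$. By Claims~\ref{clm:charts} and~\ref{clm:arcs}, it maps these arcs injectively to arcs of a canonical network. It preserves their directions and the coincidences among their ends, and it turns $\preceq$ into the order of the entries.

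Applied to three arcs, this shows that $\preceq$ is a total preorder. Let the entry $u_i$ be the rank of the class of $(u,i)$ in this preorder. Then the pattern of any six arcs of $D$ occurs in a canonical network. By Lemma~\ref{lem:local}, we may assume that $D$ is canonical.

By construction, $S^*$ is the skeleton of $G(D)$. Any two vertices of $S^*$ lie on at most two arc paths. A chart for these arcs shows that the two vertices are adjacent in $G$ exactly when they are adjacent in $G(D)$. Hence $G[V(S^*)]$ is isomorphic to $G(D)$.
\end{proof}

\section{The algorithm, the reduction and the proof of Theorem~\ref{thm:main}}\label{sec:final}

We first prove the two parts of Lemma~\ref{lem:main}, for the set $\F_0$ and the graphs $H_e$ from Section~\ref{sec:encode}.

\begin{proof}[Proof of Lemma~\ref{lem:main}(1)]
Let $G\in\G(H_e)$ have $n$ vertices, and compute $S=S(G)$. It is subcubic by Lemma~\ref{lem:structure}. Let $R$ be the spanning subgraph formed by the remaining edges of $G$.

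\begin{claim}
The graph $R$ has no induced matching of size eight.
\end{claim}
\begin{proof}
Any two edges of $R$ touch in $G$. So any two edges of an induced matching of $R$ are joined by an edge of $S$. At most six edges of $S$ meet a given edge, so the matching has at most seven edges.
\end{proof}

By Proposition~\ref{prop:mis}, we can list all $k$-tuples $(I_1,\dots,I_k)$ of maximal independent sets of $R$ in polynomial time. For each tuple we solve the following \emph{list problem}: delete as few vertices as possible from $S$ so that the rest has a proper $k$-coloring that uses each color $i$ only inside $I_i$. Such a coloring is also proper in $G$. Conversely, each color class of a solution for $G$ extends to a maximal independent set of $R$. Hence the optimum for $G$ is the least optimum of these list problems.

If every component of $S$ has at most $3^\ell$ vertices, we solve each list problem by brute force on each component. Otherwise $S$ has a path with $\ell$ vertices. In this case let $S^*$ be the 2-core of $S$. Let $W$ consist of the vertices of degree three in $S^*$ and one vertex from each component of $S^*$ that is a cycle.

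\begin{claim}
$|W|\le2\max\{g_e(n),e\}$.
\end{claim}
\begin{proof}
We may assume that $S^*$ is nonempty. By Lemma~\ref{lem:structure}, $G[V(S^*)]$ is isomorphic to $G(D)$ for a canonical network $D$, say for $(e',s)$. Let $q$ be its number of wires. The graph $S^*$ is a subdivision of a multigraph with $q$ edges and at most $2q$ vertices, so $|W|\le2q$.

We have $q\le g_{e'}(s)\le s$. Also $s\le n$, because a wire spells the input $0^{e'}1^s$. Since $G$ is $H_e$-free, Lemma~\ref{lem:He} gives $e'=e$ or $s<e$. In the first case $q\le g_e(n)$, and in the second $q<e$.
\end{proof}

The set $W$ is independent in $S$, since every wire is a long path. Each component of $S^*-W$ is a path with at most two neighbors in $W$. Each component of $S-V(S^*)$ is a tree with at most one edge to $S^*$. Therefore each component of $S-W$ is a tree with at most two neighbors in $W$.

Assign to each vertex of $W$ a permitted color or the symbol ``deleted''. For each component of $S-W$ and each assignment to its neighbors, dynamic programming on the tree finds the least number of deletions in that component. So the list problem asks to minimize, over at most $(k+1)^{|W|}$ assignments, a sum of explicitly known terms, each depending on at most two vertices of $W$. Trying all assignments takes time $2^{O(g_e(n))}n^{O(1)}$.

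Alternatively, add up the terms that depend on the same vertices. The minimization problem then has a description of $O((|W|+1)^2\log n)$ bits. Deciding whether its optimum is at most a given number is in $\NP$. By the Cook--Levin theorem, we can find the optimum with \SAT\ queries of length $(g_e(n)+\log n)^{O(1)}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}(2)]
We may assume that $\Gamma$ has an edge and no isolated vertices. Construct a tableau for $(e,s)$ with $h$ and $w$ odd. Orient $\Gamma$ arbitrarily and assign distinct beep rows to its edges. Let $D$ be the resulting canonical network, and let $\nu=|V(G(D))|$.

Let $G$ be the model obtained from $G(D)$ by adding $k$ \emph{groups} of $\nu+1$ vertices each. One group consists of extra vertices of type $A$, one consists of extra vertices of type $B$, and the other $k-2$ are the parts of the complete multipartite graph. The construction takes polynomial time. By Lemma~\ref{lem:He}, $G\in\G(H_e)$.

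Let $\Lambda$ be the graph obtained from the skeleton of $G(D)$ by replacing each vertex of type $C$ with an edge between its two neighbors. It arises from $\Gamma$ by subdividing each edge $hw(6d+4)+hw-1$ times. This number is even, say $2t$. By Proposition~\ref{prop:vc},
\[
\tau(\Lambda)=\tau(\Gamma)+t\,|E(\Gamma)|.
\]
It remains to show that the optimum for $G$ is $\tau(\Lambda)$.

Let $X$ be a vertex cover of $\Lambda$. In $G-X$, give color $1$ to type $A$, color $2$ to type $B$, and colors $3,\dots,k$ to the groups of type $Z$. A vertex of type $C$ has at most one remaining neighbor of type $A$ or $B$, so it can take color $1$ or $2$. Hence the optimum is at most $\tau(\Lambda)\le\nu$.

Conversely, let $X$ be an optimal deletion set, and fix a $k$-coloring of $G-X$. Since $|X|\le\nu$, we can pick a remaining vertex from each group. These $k$ vertices form a clique. Name the colors so that the picked vertices of types $A$ and $B$ have colors $1$ and $2$. Then every remaining vertex of type $A$ has color $1$, every one of type $B$ has color $2$, and every one of type $C$ has color $1$ or $2$.

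So $X$ meets every skeleton edge whose ends have the same type. It also contains each vertex of type $C$ or one of its two skeleton neighbors. Replace each vertex of type $C$ in $X$ by one of these neighbors. The resulting set contains a vertex cover of $\Lambda$, so $|X|\ge\tau(\Lambda)$.
\end{proof}

Call a function $g$ on the positive integers \emph{admissible} if it is nondecreasing, its values $g(n)$ are integers between $0$ and $n$, and it can be computed in time polynomial in $n$. In the problem \emph{$g$-padded} \VC, the input is a triple $(\Gamma,t,1^n)$, where $\Gamma$ is subcubic and has at most $g(n)$ edges. The question is whether $\tau(\Gamma)\le t$.

\begin{observation}\label{obs:pad}
For every admissible $g$ there is an $e$ such that $g_e\le g$ and, for every $k\ge2$, $g$-padded \VC\ reduces in polynomial time to \kdel\ on $\G(H_e)$.
\end{observation}
\begin{proof}
Let $M_e$ work in rounds. In round $n$ it computes $g(n)$ and beeps until it has beeped $g(n)$ times in total. Within $s$ steps it starts at most $s$ rounds, so $g_e(s)\le g(s)$. It completes round $n$ within $\pi(n)$ steps for some polynomial $\pi$, so $g_e(\pi(n))\ge g(n)$. Apply Lemma~\ref{lem:main}(2) with $s=\pi(n)$.
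\end{proof}

The next lemma is the padding form of Ladner's theorem~\cite{Ladner,DF}. We include a proof of the version that we need.

\begin{lemma}\label{lem:ladner}
If $\PP\ne\NP$, then there is an admissible $g$ with $g(n)=n^{o(1)}$ such that $g$-padded \VC\ is not polynomial-time solvable.
\end{lemma}
\begin{proof}
Let $\mathcal A_1,\mathcal A_2,\dots$ be an effective list of all Turing machines with polynomial clocks. Consider the following process. In stage $i$ it runs through all pairs $(\Gamma,t)$ in which $\Gamma$ is subcubic and has an edge. For each pair it sets $n=|E(\Gamma)|^i$, writes down $(\Gamma,t,1^n)$, and runs $\mathcal A_i$ on this triple. It then checks the answer by brute force. At the first wrong answer it moves to stage $i+1$.

Every stage ends, since otherwise $\mathcal A_i$ would yield a polynomial-time algorithm for \VC\ on subcubic graphs. Let $i(n)$ be the stage in progress at step $n$ of the process, and set
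\[
g(n)=\max_{m\le n}\,\lfloor m^{1/i(m)}\rfloor .
\]
This function is admissible. Since $i(n)$ tends to infinity, $g(n)=n^{o(1)}$.

Let $(\Gamma,t,1^n)$ be the triple that ends stage $i$. Writing it down takes at least $n$ steps, so $i(n)\le i$. Hence $g(n)\ge n^{1/i}=|E(\Gamma)|$. Thus each $\mathcal A_i$ errs on a valid instance of $g$-padded \VC.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) Given $M$, compute an index $e$ such that $M_e$ simulates $M$ without beeping and, if $M$ halts, beeps at every later step. Take $H=H_e$. If $M$ does not halt, then $g_e=0$, and Lemma~\ref{lem:main}(1) gives a polynomial-time algorithm. If $M$ halts, then $g_e(s)\ge s-O(1)$. In this case Lemma~\ref{lem:main}(2) and Proposition~\ref{prop:vc} give $\NP$-hardness.

(2) Take $g$ from Lemma~\ref{lem:ladner}, take $e$ from Observation~\ref{obs:pad}, and let $H=H_e$. Then \kdel\ on $\G(H)$ is not polynomial-time solvable.

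Suppose that \SAT\ has a polynomial-time Turing reduction to it. Combine this reduction with Lemma~\ref{lem:main}(1). We obtain a polynomial-time algorithm that decides formulas of length $m$ using \SAT\ queries of length $m^{o(1)}$. For large $m$ the queries have length at most $\sqrt m$, and we answer them recursively. Formulas of bounded length are decided by brute force. The running time satisfies $\theta(m)\le m^c\,\theta(\sqrt m)$ for a constant $c$ and all large $m$. Hence $\theta(m)=O(m^{2c})$, which gives $\PP=\NP$.

(3) For an integer $c\ge2$, apply Observation~\ref{obs:pad} to $g(n)=\min\{n,\lfloor\log_2n\rfloor^c\}$. By Lemma~\ref{lem:main}(1), the problem on the resulting class can be solved in time $2^{O(\log^cn)}$. Suppose that it can be solved in polynomial time. A subcubic graph with $m$ edges can be padded to a valid instance with $n=2^{O(m^{1/c})}$. So \VC\ on subcubic graphs can be solved in time $2^{O(m^{1/c})}$. If this held for every $c$, then by Proposition~\ref{prop:vc} every language in $\NP$ would belong to $\mathsf{DTIME}(2^{n^\varepsilon})$ for every $\varepsilon>0$. Hence some $c$ gives the required graph $H$.
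\end{proof}

\section{Conclusion}

Every class of $P_5$-free graphs is easy for \OCT. We have shown that among classes of $P_6$-free graphs, even those with a bounded number of forbidden induced subgraphs, the easy ones cannot be recognized unless $\PP=\NP$. The natural next step is to find out where a classification is still possible.

\begin{enumerate}
\item The set $\F_0$ is fixed but very large. What is the least $c$ such that polynomial-time solvability of \OCT\ on $\F$-free graphs is undecidable for sets $\F$ of size $c$? In particular, is there a dichotomy for two forbidden graphs?

\item Our models store a linear order in a chain graph. Does the classification become decidable when $\F$ is required to contain a chain graph?

\item Our reduction needs solutions that contain large complete bipartite subgraphs. It therefore says nothing about deletion to sparse classes. Does \textsc{Feedback Vertex Set} have a dichotomy for all finite sets $\F$?
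\end{enumerate}

\end{document}
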